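\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calT}{\mathcal T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[The Neumann--Poincar\'e operator with edges and vertices]
{Spectral theory of the Neumann--Poincar\'e operator for edges of variable
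angle and for polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\bbR^3$ be a bounded Lipschitz domain, with boundary $\Sigma$
and outward normal $n$. The single layer operator and the
\textit{Neumann--Poincar\'e operator} of $\Sigma$ are
$$
Su(p)=\frac1{4\pi}\int_\Sigma\frac{u(p')}{|p-p'|}\,dp',\qquad
Ku(p)=\frac1{4\pi}\int_\Sigma\frac{n(p')\cdot(p'-p)}{|p-p'|^3}\,u(p')\,dp'.
$$
The operator $S$ is a positive isomorphism from $H^{-1/2}(\Sigma)$ to
$H^{1/2}(\Sigma)$, and $KS=SK^*$. Hence $K$ is bounded and self-adjoint on the
energy space $\calH=H^{1/2}(\Sigma)$, with the equivalent inner product
$\langle u,v\rangle=\int(S^{-1}u)\bar v$ \cite{KPS,PP14}. We write
$R(z)=(K-z)^{-1}$. A point $\lambda$ of the spectrum corresponds to a plasmon
resonance of the body $\Omega$ at relative permittivity
$(2\lambda+1)/(2\lambda-1)$.

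If $\Sigma$ is smooth then $K$ is compact. A singular boundary produces continuous
spectrum, and for the planar version of $K$ its nature is known. Put
$m(\alpha)=\frac12|1-\alpha/\pi|$.

\begin{theorem}\cite{PP17,P21}\label{planar}
For a planar domain whose boundary is smooth apart from one corner of angle
$\alpha$, the essential spectrum and the absolutely continuous spectrum are both
$[-m(\alpha),m(\alpha)]$. There is no singular continuous spectrum.
\end{theorem}

In three dimensions the spectrum has been located as a set in several cases.

\begin{theorem}\cite{P19,LP}
The spectrum of an infinite wedge of angle $\alpha$ is $[-m(\alpha),m(\alpha)]$.
The essential spectrum of a Lipschitz polyhedron is the union of the spectra of the
tangent cones at its vertices.
\end{theorem}

The spectral type is a different matter. As far as we know, it has been open
whether a bounded body with edges can have singular continuous spectrum, and
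whether it satisfies a limiting absorption principle, unless the problem separates
into planar ones. This is so even for the cube.

We answer these questions for two classes of bodies. We call $\Omega$ a
\textit{domain with edges} if $\Sigma$ is smooth outside a finite disjoint union $E$
of smooth closed curves, along each of which two faces, smooth up to $E$, meet at an
interior angle $\alpha(y)\in(0,2\pi)$. We assume $m=\max_E m(\alpha)>0$. The
\textit{thresholds} are $0$ and the critical values of $\pm\frac12(1-\alpha/\pi)$.
They form a closed null set $\calT$. We call $\Omega$ a \textit{polyhedron} if
$\Sigma$ is a finite union of plane polygons. The results are as follows.

\begin{enumerate}
\item For a domain with edges, the essential spectrum and the absolutely continuous
spectrum are both $[-m,m]$. Away from $\calT$ the eigenvalues are discrete and of
finite multiplicity, and $R(z)S$ stays bounded on $L^3(\Sigma)$ as $z$ approaches
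any other real point. There is no singular continuous spectrum if $\alpha$ has
countably many critical values, for instance if it is constant, real analytic, or
a Morse function (Theorem \ref{edgethm}).
\item At the level $\lambda$, only the part of the edge where $m(\alpha)>|\lambda|$
carries waves. There the limits of $R(\lambda+i\eps)S\psi$ behave like
$$
b(y)+a(y)\,r^{\nu(y,\lambda)},
$$
where $r$ is the distance to the edge and $\nu$ is an imaginary indicial root that
varies with $y$. If $a$ vanishes, the solution has finite energy (Propositions
\ref{radiation} and \ref{finite}).
\item For every Lipschitz polyhedron, convex or not, $R(z)S$ continues
meromorphically across the real axis outside a closed countable set. In particular
there is no singular continuous spectrum (Theorem \ref{polythm}).
\end{enumerate}

Some things are not proved. If $\alpha$ has uncountably many critical values, we
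only confine the singular continuous spectrum to $\calT$. In (1) we obtain uniform
bounds on the resolvent, but not continuity of its boundary values. We do not treat
curved faces that meet at a vertex, and we do not exclude embedded eigenvalues.

In physical terms, a sharp edge absorbs a plasmon by concentrating it at smaller
and smaller scales. A blunter edge does this for a narrower range of
permittivities. When the angle varies, a given permittivity therefore sees some
arcs of the edge as absorbing and the others as transparent.

The method comes from Borthwick's scattering theory for conformally compact metrics
with variable curvature at infinity \cite{Bo}, which extends the parametrix
construction of Mazzeo--Melrose \cite{MM}. Near an edge, a face of $\Sigma$ is
conformal to a neighborhood of infinity in such a manifold, and the angle plays the
part of the limiting curvature. We take from \cite{Bo} the variable indicial root,
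the division of infinity into a scattering set and its complement by a crossover
set, and the plan of combining a hyperbolic model parametrix with a radiation
condition. One difficulty has no counterpart there. The operator $K$ does not
preserve vanishing at the edge, and the trace of the data on the edge enters the
solution with a factor $1/\nu$, which is infinite at the crossover. This is why we
work in $L^3$ and exclude critical values. The compactness argument and the decay
of solutions without flux follow the pattern of Agmon \cite{Ag}. For polyhedra we
glue wedge resolvents into cone resolvents, and deform a contour in the Floquet
variable as in the theory of periodic operators \cite{Ge}.

The study of $K$ on domains with corners goes back to Carleman \cite{Ca}.
Kang--Lim--Yu \cite{KLY} found the spectral resolution for two intersecting discs,
and Bonnet-Ben Dhia--Chesnel--Claeys \cite{BCC} introduced a radiation condition at
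a planar corner. Perfekt's paper \cite{P21} is the closest earlier work. Isolated
conical points in space are treated in \cite{HP18,BCR}, and they can produce
infinitely many embedded eigenvalues \cite{LPS}. In all of these the singular set is
finite. For the cube, the computations of Helsing--Perfekt \cite{HP13} indicate an
absolutely continuous spectral measure.

\section{Edge asymptotics}

We say that an integral operator $T$ has \textit{order $-1$} if its kernel is
locally Lipschitz in $p\ne p'$, with $|T(p,p')|\le C|p-p'|^{-1}$ and
$|\nabla_pT(p,p')|\le C|p-p'|^{-2}$. An example is $S$.

\begin{lemma}\label{order}
On a compact Lipschitz surface, an operator of order $-1$ is bounded from $L^3$ to
$C^{1/3}$, and compact from $L^3$ to $C^{1/4}$ and to $H^{1/2}$.
\end{lemma}

\begin{proof}
Let $h=|p-\tilde p|$, and let $d$ be the distance from $p'$ to $\{p,\tilde p\}$.
Then $|T(p,p')-T(\tilde p,p')|\le C\min(d^{-1},hd^{-2})$. The $L^{3/2}$ norm of this
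bound in $p'$ is $O(h^{1/3})$. The bound is also at most $Ch^{3/4}d^{-7/4}$. So
$|Tu(p)-Tu(\tilde p)|\le h^{3/4}(g(p)+g(\tilde p))$ with
$\norm g_{L^2}\le C\norm u_{L^2}$, and $T$ maps $L^2$ to $H^{2/3}$. The compact
embeddings give the rest.
\end{proof}

Until \S\ref{polysec}, $\Omega$ is a domain with edges. On each face let $r$ be the
geodesic distance to $E$, and let $y$ be the foot point, parametrized by arclength.
Since $K$ is invariant under dilation, we may enlarge $\Omega$ until these
coordinates are valid for $r\le10$ and the faces are nearly flat on that scale.

A function near $E$ is a pair $(u_1,u_2)$, one for each face. We pass to
$u_\pm=\frac12(u_1\pm u_2)$, and regard these as one function on
$X=(0,10)\times Y$, where $Y=Y_+\sqcup Y_-$ consists of two copies of $E$. Put
$$
\beta=\pm(\pi-\alpha)\ \text{ on }Y_\pm,\qquad \tau=\beta/2\pi .
$$
Functions of $y$ are lifted to periodic functions on $\bbR$, and $\norm\cdot_s$ is
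the norm of $L^s(Y)$. For a continuous function $f$ on $\Sigma$ we write
$f_0(y)=f(0,y)$. Note that $f_0=0$ on $Y_-$.

For $p=(r,y)$ and $p'=(r',y')$ let $w=y-y'$, $dp'=dr'dy'$, and
$$
\rho=\rho(p,p')=(r^2+r'^2+w^2)^{1/2}.
$$
This satisfies the triangle inequality. On a straight wedge $K$ exchanges the two
faces, and it acts on $u_\pm$ by the kernel
$$
k_\beta(p,p')=\frac{r\sin\beta}{4\pi\,(r^2+r'^2+2rr'\cos\beta+w^2)^{3/2}} .
$$
This kernel and its derivatives by $r\del_r$, $r\del_y$ and $\del_\beta$ are
$O(r\rho^{-3})$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Let $K_0$ be the operator with kernel
$\chi(\rho)k_{\beta(y')}(p,p')$, and let $K_1=K-K_0$.

\begin{lemma}\label{split}
$K_1$ has order $-1$.
\end{lemma}

\begin{proof}
For two points on the same smooth face, the numerator of the kernel of $K$ vanishes
to second order on the diagonal. For two points on opposite faces,
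$|p-p'|\asymp\rho$. By Taylor's theorem, $p-p'$ differs from the corresponding
vector on the tangent wedge at $y'$ by $O(\rho^2)$, while the normal and the area
element differ by $O(\rho)$. Hence the kernel of $K_1$ is $O(\rho^{-1})$ and its
gradient is $O(\rho^{-2})$. It is continuous in $p$ across $E$, because $k_\beta$
vanishes at $r=0$.
\end{proof}

The next lemma is our only means of measuring energy.

\begin{lemma}\label{energy}
\textup{(a)} For $u\in\calH$,
$\displaystyle\int_0^1\norm{r\del_rK_0u(r)}_2^2\,\frac{dr}r\le C\norm u_\calH^2$.

\textup{(b)} If $v$ is supported in $r\le2$ and is $C^1$ for $r>0$, then
$$
\norm v_\calH^2\le C\int_0^2\Bigl(\norm{r\del_rv}_2^2+\norm{r\del_yv}_2^2
+\norm v_{L^2(Y_-)}^2\Bigr)\frac{dr}r .
$$

\textup{(c)} For $u\in\calH$ and $c>0$,
$\int_X|u|\,r^{c-1}\,dp\le C_c\norm u_\calH$.
\end{lemma}

\begin{proof}
The integral of $k_{\beta(y)}(p,\cdot)$ is independent of $r$, so
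$r\del_rK_01=O(r^{1/2})$. By Cauchy--Schwarz,
$$
|r\del_rK_0u(p)|^2\le C\int_{\rho\le2}r\rho^{-3}|u(p')-u(p)|^2\,dp'+Cr|u(p)|^2 .
$$
Dividing by $r$ and integrating gives (a), by the Gagliardo form of the $H^{1/2}$
norm.

For (b), view $(r,\theta,y)$ as cylindrical coordinates on $\bbR^2\times E$. The
right side controls the $H^1$ norm of $v_++v_-\cos\theta$, the axis being
removable. The trace of this function on $\{\theta=0\}\cup\{\theta=\pi\}$ is $v$,
up to a bi-Lipschitz change of variables.

Part (c) follows from Cauchy--Schwarz and the fractional Hardy inequality
$\int|u|^2r^{c-1}\le C_c\norm u_{H^{1/2}}^2$ \cite[\S1.4.4]{Gr}.
\end{proof}

\section{Indicial roots}\label{indsec}

Call a kernel on the half-plane $r>0$ \textit{invariant} if it has the form
$r^{-1/2}r'^{-3/2}\phi(\rho^2/rr')$. Since $\rho^2/rr'=2\cosh d$, with $d$ the
hyperbolic distance, these are point-pair invariants of the hyperbolic plane
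conjugated by $r^{1/2}$. If $\phi(x)=O(x^{-1/2-\eps})$, the operator multiplies
$r^\omega$, for $|\re\omega|<\eps$, by its \textit{symbol}
$$
\int\tilde\phi(2\cosh t)\,e^{\omega t}\,dt,\qquad
\tilde\phi(x)=\int_\bbR\phi(x+\xi^2)\,d\xi .
$$
This is the Selberg transform \cite[\S1.8]{Iw}. Symbols multiply under composition.
They determine the kernel through
$\phi(x)=-\frac1\pi\int\tilde\phi'(x+\xi^2)\,d\xi$.

We need two examples, both computed by integrating in $w$ and then in $r'$. The
kernel $k_\beta$ is invariant, with symbol
$$
\Phi(\omega,\beta)=\frac{\sin\beta\omega}{2\sin\pi\omega},\qquad \Phi(0,\beta)=\tau .
$$
For $\re\nu>0$, the kernel $\ell_\nu=(r'\rho)^{-1}(rr'/\rho^2)^\nu$ has symbol
$$
h_\nu(\omega)=\frac{N(\omega,\nu)}{\nu^2-\omega^2},\qquad
N(\omega,\nu)=\frac{2\sqrt\pi\,\Gamma(1+\frac{\nu+\omega}2)\,
\Gamma(1+\frac{\nu-\omega}2)}{\Gamma(\nu+\frac12)} .
$$

Given $\delta_0>0$, let $\calO$ be the Banach space of even functions, holomorphic
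on $|\re\omega|<\delta_0$ and continuous on the closed strip, with the norm
$\sup(1+|\omega|)^6|h(\omega)|$.

\begin{lemma}\label{short}
Each $h^0\in\calO$ is the symbol of an invariant kernel $q^0$ with
$$
|\del_w^jq^0|\le C\norm{h^0}_\calO\,\frac{(rr'/\rho^2)^{\delta_0}}{r'\rho^{1+j}},
\qquad j=0,1 .
$$
\end{lemma}

\begin{proof}
The inverse Fourier transform of $h^0$ on the imaginary axis is even. By a contour
shift, it and its first four derivatives are $O(e^{-\delta_0|t|})$. So it equals
$\tilde\phi(2\cosh t)$, where $\tilde\phi^{(i)}(x)=O(x^{-\delta_0-i})$ on
$[2,\infty)$ for $i\le2$. The inversion formula gives
$\phi^{(j)}(x)=O(x^{-1/2-\delta_0-j})$.
\end{proof}

Fix $\lambda_0\notin\calT$. We take $\lambda_0>0$. The other case is the same after
changing the signs of $K$ and $\beta$. Let $D_+$ be a small closed half-disc
$\{|z-\lambda_0|\le\eta,\ \im z\ge0\}$. Following \cite{Bo}, we define the
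\textit{scattering set} and the \textit{crossover set}
$$
W_\lambda=\{y\in Y:\tau(y)>\lambda\},\qquad \Lambda_\lambda=\{y\in Y:\tau(y)=\lambda\}.
$$
For $\lambda$ near $\lambda_0$, the set $\Lambda_\lambda$ is finite and $\tau'\ne0$
on it. The model resolvent has symbol $(\Phi-z)^{-1}=-1/z+h$, where
$$
h(\omega)=\frac{\Phi(\omega,\beta(y))}{z\,(\Phi(\omega,\beta(y))-z)} .
$$

\begin{proposition}\label{model}
For suitable $\delta_0$ and $\eta$ we can write $h=\gamma h_\nu+h^0$, where
$\gamma,\nu\in\bbC$ and $h^0\in\calO$ are H\"older continuous of exponent $\frac12$
in $(y,z)\in Y\times D_+$. Moreover:
\begin{enumerate}
\item $0\le\re\nu\le\frac12$, and $\re\nu>0$ if $\im z>0$.
\item $|\nu|^2\asymp|z-\tau(y)|$.
\item For real $z=\lambda$, $\nu$ is imaginary on $W_\lambda$ and real elsewhere.
It is smooth in $(y,z)$ near $W_\lambda\times\{\lambda\}$, and
$\Phi(\nu,\beta)=z$ there.
\end{enumerate}
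\end{proposition}

\begin{proof}
If $\lambda_0>\max\tau$, then $\Phi\ne\lambda_0$ on the imaginary axis, and we take
$\gamma=0$, $\nu=\frac12$. Suppose otherwise. With $\mu=\omega^2$ we have
$$
\Phi=\frac\beta{2\pi}\prod_{j\ge1}\frac{j^2-(\beta/\pi)^2\mu}{j^2-\mu}.
$$
For $\beta>0$ this increases from $0$ to $\infty$ on $-\infty<\mu<1$, with positive
derivative. So $\Phi=z$ has a simple root $\mu(\beta,z)$, smooth in $\beta$ and
holomorphic for $z$ near $\lambda_0$. The root is a nonvanishing multiple of
$z-\tau$, the factor being positive for real $z$. Also $\im\mu>0$ when $\im z>0$.

Choose $0<\beta_0<\beta_1<2\pi\lambda_0$ such that $\mu(\beta,\lambda_0)<\frac15$
for $\beta\ge\beta_0$. Let $\nu$ be the square root of
$\mu(\max(\beta,\beta_0),z)$ in the closed first quadrant. It has the stated
properties.

The function $\Phi$ decays exponentially as $|\im\omega|\to\infty$. By compactness
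we may choose $\delta_0$ and $\eta$ so that, in $|\re\omega|\le2\delta_0$, the
equation $\Phi=z$ has no root when $\beta\le\beta_1$, and no root other than
$\pm\nu$ when $\beta\ge\beta_0$. For $\beta\ge\beta_0$, the function
$(\nu^2-\omega^2)h$ is regular at $\omega=\pm\nu$, and its value there is smooth in
$(\beta,z)$. Let $\gamma$ be this value divided by $N(\nu,\nu)$, times a smooth
cutoff equal to $1$ for $\beta\ge\beta_1$ and to $0$ for $\beta\le\beta_0$. Then
$h^0=h-\gamma h_\nu$ has no pole in the strip. Cauchy's formula shows that it is as
regular in $(y,z)$ as $\nu$ is.
\end{proof}

Let $q_{y,z}=\gamma\ell_\nu+q^0$ be the kernel with symbol $h$. The subscripts are
parameters, independent of the arguments $p,p'$. For $j=0,1$ and every $\eps>0$,
\begin{equation}\label{qbound}
\begin{split}
|\del_w^jq_{y,z}|&\le\frac C{r'\rho^{1+j}},\\
|\del_w^j(q_{y,z}-q_{\tilde y,\tilde z})|&\le
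C_\eps\bigl(|y-\tilde y|+|z-\tilde z|\bigr)^{1/2}\,
\frac{(\rho^2/rr')^\eps}{r'\rho^{1+j}} .
\end{split}
\end{equation}
We usually omit $z$. If $\im z>0$, there is $c=c(z)>0$ such that
\begin{equation}\label{qdecay}
|q_y|+|q_y|\circ|k_\beta|\le C_z\frac{(rr'/\rho^2)^c}{r'\rho},
\end{equation}
where $\circ$ is composition of kernels. Comparing symbols, we have
\begin{equation}\label{qid}
q_y\circ k_{\beta(y)}=zq_y+z^{-1}k_{\beta(y)} .
\end{equation}

\section{Parametrix construction}\label{parsec}

From now on $\eps=10^{-3}$ in the estimates. Constants are uniform for $z\in D_+$.
The parametrix for $K_0-z$ is $Q_0-1/z$, where
$$
Q_0f(p)=\int\chi(\rho)\,q_{y'}(p,p')f(p')\,dp' .
$$
The indicial root is thus evaluated at the point of integration.

\begin{proposition}\label{error}
For $\im z>0$ and $u\in\calH$,
$$
(Q_0-1/z)(K_0-z)u=u+Gu .
$$
The operator $G=G(z)$ is compact on $L^3(\Sigma)$ and extends to a norm continuous
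function of $z\in D_+$. For $r\le2$,
$$
\norm{Gu(r)}_5\le Cr^{-\eps}\norm u_{L^3},\qquad
\norm{r\del_yGu(r)}_5\le Cr^{1/40-\eps}\norm u_{L^3}.
$$
\end{proposition}

\begin{proof}
By \eqref{qdecay} and Lemma \ref{energy}(c), Fubini's theorem applies, and
$G=Q_0K_0-zQ_0-K_0/z$. Write $\rho_1=\rho(p,p'')$ and $\rho_2=\rho(p'',p')$. Using
\eqref{qid} with parameter $y'$, we get
$$
G(p,p')=\int\Bigl[\chi(\rho_1)\chi(\rho_2)\,q_{y''}(p,p'')
-\chi(\rho)\,q_{y'}(p,p'')\Bigr]k_{\beta(y')}(p'',p')\,dp'' .
$$
This is supported in $\rho\le4$, and it is defined and continuous for all
$z\in D_+$.

The function $\chi(\rho_1)\chi(\rho_2)-\chi(\rho)$ and its $y$-derivative are
$O(\min(1,\rho_2))$, and $|y''-y'|\le\rho_2$. The region $\rho_1\ge10$ contributes
$O(1)$ to $\del_y^jG$. By \eqref{qbound}, the rest contributes at most
$$
Cr^{-\eps}\int r''^{-\eps}\rho_1^{-1-j+2\eps}\rho_2^{-5/2}\,dp'' .
$$
At each point either $\rho_1\ge\rho/2$, or $\rho_1<\rho/2\le\rho_2$. Integrating
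over these two regions gives
\begin{equation}\label{Gbound}
|\del_y^jG(p,p')|\le C(rr')^{-\eps}\,r'^{-1/2}\rho^{-1-j},\qquad j=0,1 .
\end{equation}
For $j=0$, the $L^{3/2}$ norm of the right side in $p'$ is $O(r^{-1/6-2\eps})$,
which is in $L^3$. So $G$ is a Hille--Tamarkin operator, hence compact. It is norm
continuous by dominated convergence.

Young's inequality in $y$ gives
$$
\norm{\del_y^jGu(r)}_5\le Cr^{-\eps}\int_0^4r'^{-1/2-\eps}(r+r')^{-j-2/15}
\norm{u(r')}_3\,dr' .
$$
For $j=1$ use $r/(r+r')\le(r/r')^{1/40}$. H\"older's inequality finishes the proof,
since $\frac12+\eps+\frac2{15}+\frac1{40}<\frac23$.
\end{proof}

The parametrix must act on data that do not vanish on the edge. In the next two
statements about $L^s(Y)$ norms, the exponent $s$ is subject to the condition
\begin{equation}\label{cases}
s=1,\qquad\text{or else}\qquad s=5,\ \ z\in\bbR,\ \ f_0=0\text{ on }\Lambda_z .
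\end{equation}

\begin{proposition}\label{param}
$Q_0:C^{1/4}(\Sigma)\to L^3(\Sigma)$ extends to a norm continuous function of
$z\in D_+$. Under \eqref{cases}, for $r\le2$,
$$
\norm{Q_0f(r)}_s\le Cr^{-\eps}\norm f_{C^{1/3}},\qquad
\norm{r\del_yQ_0f(r)}_s\le Cr^{1/40-\eps}\norm f_{C^{1/3}} .
$$
\end{proposition}

\begin{proof}
Since $f-f_0=O(r^{1/4})$, the bound \eqref{qbound} gives $Q_0(f-f_0)=O(1)$ and
$r\del_yQ_0(f-f_0)=O(r^{1/4})$. For $f_0$ we do the $r'$ integral first, and
integrate by parts in the term containing $\ell_\nu$. This gives
\begin{equation}\label{trace}
Q_0f_0(r,y)=\sum_{i=0,1}\int H_i(r,y-y',y')\,g_i(y')\,dy',\qquad
g_0=f_0,\quad g_1=f_0/\nu,
\end{equation}
where the parameters are evaluated at $y'$ and
$$
H_0=\int_0^\infty\chi q^0\,dr',\qquad
H_1=-\gamma\int_0^\infty(rr')^\nu\,\del_{r'}\bigl(\chi\rho^{-1-2\nu}\bigr)\,dr' .
$$
The kernels $H_i(r,w,y')$ are supported in $|w|\le2$, and
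$|\del_w^jH_i|\le C(r+|w|)^{-1-j}$ for $j=0,1$. Their H\"older seminorms of exponent
$\frac12$ in $(y',z)$ satisfy the same bounds with an extra factor $r^{-\eps}$.

Let $d(y)=\dist(y,\Lambda_{\re z})$, or $1$ if that set is empty. Then
$|\nu|\ge cd^{1/2}$. So $1/\nu$ is bounded in $L^t(Y)$ for every $t<2$, and it is
continuous in $z$ with values in these spaces. Young's inequality gives
$$
\norm{Q_0f_0(r)}_3\le Cr^{-1/4}\sum\norm{g_i}_{12/7}.
$$
The first assertion follows.

Next we claim that, under \eqref{cases} and with $\sigma=1/40$,
\begin{equation}\label{besov}
\norm{g_i}_s+\sup_w|w|^{-\sigma}\norm{g_i(\cdot-w)-g_i}_s\le C\norm f_{C^{1/3}} .
\end{equation}
Only $g_1$ needs comment. For $|w|\le d(y)/2$, the H\"older continuity of $\nu$
gives $|\nu(y-w)^{-1}-\nu(y)^{-1}|\le C|w|^{1/2}/d(y)$. For larger $|w|$ we bound
the two terms of the difference separately. The result is
$$
|g_1(y-w)-g_1(y)|\le C\norm f_{C^{1/3}}\,|w|^\sigma
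\bigl(d(y)^{-\kappa-\sigma}+d(y-w)^{-\kappa-\sigma}\bigr).
$$
Here $\kappa=\frac12$ in general, and $\kappa=\frac16$ when $f_0$ vanishes on
$\Lambda_z$. In both cases $s(\kappa+\sigma)<1$, which proves \eqref{besov}.

The bound on $\norm{Q_0f_0(r)}_s$ now follows from Young's inequality. Because
$\int\del_wH_i(r,w,y)\,dw=0$, the $y$-derivative of a term in \eqref{trace} is
$$
\int\bigl[\del_wH_i(r,w,y-w)\,g_i(y-w)-\del_wH_i(r,w,y)\,g_i(y)\bigr]\,dw .
$$
By \eqref{besov}, its $L^s$ norm is at most a constant times
$r^{-\eps}\int|w|^\sigma(r+|w|)^{-2}dw=Cr^{\sigma-1-\eps}$.
\end{proof}

\section{Radiation condition}

\begin{definition}
A pair $(u,f)\in L^3\times C^{1/3}$ is \textit{outgoing} at $z\in D_+$ if there are
$z_j\to z$ with $\im z_j>0$, and $u_j\in\calH$, such that $f_j=(K_0-z_j)u_j$ is
bounded in $C^{1/3}$, $u_j\to u$ in $L^3$, and $f_j\to f$ in $C^{1/4}$.
\end{definition}

For such a pair we put $L=\norm u_{L^3}+\norm f_{C^{1/3}}$ and $v=u+f/z$. By
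\S\ref{parsec},
$$
v=K_0u/z=Q_0f-Gu .
$$
So $v$ is supported in $r\le2$ and is smooth for $r>0$. The corresponding functions
$v_j$ converge to $v$ with all derivatives, locally in $r>0$. Fix
$0<\delta<\min(\delta_0,\frac1{100})$.

\begin{proposition}\label{radiation}
Let $(u,f)$ be outgoing at $z$, and define
$$
B=\frac{\tau f_0}{z(\tau-z)},\qquad e=(r\del_r-\nu)(v-B).
$$
Under \eqref{cases}, for $r\le2$,
$$
\norm{v(r)}_s\le CLr^{-\eps},\qquad
\norm{r\del_yv(r)}_s+\norm{e(r)}_s\le CLr^\delta .
$$
\end{proposition}

\begin{proof}
The bounds on $v$ and $r\del_yv$ come from Propositions \ref{error} and \ref{param}.
Taking their geometric mean, and using $u=v-f/z$, we get
$$
\norm{u(r,\cdot-w)-u(r,\cdot)}_s\le CL\bigl(|w|^{1/3}+|w|^{1/2}r^{-1/2+1/80-\eps}\bigr).
$$
Let $\tilde u=1_{r<2}\,u$. Define the indicial operator by freezing $y$:
$$
I\tilde u(r,y)=\int k_{\beta(y)}(p,p')\,\tilde u(r',y)\,dp' .
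$$
We compare it with $K_0u=K_0\tilde u$. Replacing $\chi k_{\beta(y')}$ by
$k_{\beta(y)}$ changes the kernel, and its derivative by $r\del_r$, by
$O(r\rho^{-5/2})$. Replacing $u(r',y')$ by $u(r',y)$ costs the increment just
estimated, integrated against $r\rho^{-3}$. Therefore
\begin{equation}\label{freeze}
\norm{(r\del_r)^i(K_0u-I\tilde u)(r)}_s\le CLr^\delta,\qquad i=0,1,\quad r\le2 .
\end{equation}
For $r>2$ we have $\norm{I\tilde u(r)}_s\le CL/r$. Hence
$$
(I-z)\tilde u=1_{r<2}\,f_0+\theta,\qquad
\norm{\theta(r)}_s\le CL\min(r^\delta,r^{-1}).
$$

Suppose first that $\im z>0$ and $u\in\calH$. For each $y$, the operator $I$ is a
Mellin convolution in $r$ with symbol $\Phi$. By Lemma \ref{energy}(c), we may
invert $I-z$ for almost every $y$. So $(r\del_r-\nu)I\tilde u/z$ is obtained from
$1_{r<2}f_0+\theta$ by the Mellin convolution with symbol
$$
(\omega-\nu)h(\omega)=-\frac{\gamma N(\omega,\nu)}{\omega+\nu}+(\omega-\nu)h^0(\omega).
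$$
Write its kernel as $M(r/r')\,dr'/r'$. The pole at $\nu$ has been removed, and the
one at $-\nu$ has bounded residue. Shifting contours shows that
$$
|M(t)|\le C\min(1,t^{\delta_0}),
$$
and that $M(t)$ is continuous in $z\in D_+$. Also $\int M(t)\,dt/t=-\nu h(0)$, and
$h(0)f_0=B$. It follows that
$$
e=\frac1z(r\del_r-\nu)(K_0u-I\tilde u)+\int_0^\infty M(r/r')\,\theta(r')\frac{dr'}{r'}
-f_0\int_2^\infty M(r/r')\frac{dr'}{r'} .
$$
This identity passes to the limit along the sequence defining an outgoing pair, by
dominated convergence and the bounds for $s=1$. It therefore holds for every
outgoing pair. Each of its terms is $O(Lr^\delta)$ in $L^s(Y)$.
\end{proof}

Let $z=\lambda$ be real. On $W_\lambda$ the root $\nu$ is imaginary, and we define
the \textit{amplitude}
\begin{equation}\label{amp}
a=v(1,\cdot)-B-\int_0^1r^{-\nu}e\,\frac{dr}r .
\end{equation}
Integrating the equation for $v-B$ gives
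\begin{equation}\label{asym}
v=B+a\,r^\nu+r^\nu\int_0^r r'^{-\nu}e(r')\,\frac{dr'}{r'} .
\end{equation}
The last term is $O(r^\delta)$ in $L^1(W_\lambda)$. This is the expansion stated in
the introduction, with $b=B-f_0/\lambda$.

\begin{lemma}\label{flux}
If the sequence defining $(u,f)$ satisfies $(\im z_j)\norm{u_j}_\calH^2\to0$, then
$a=0$.
\end{lemma}

\begin{proof}
Let $J\subset W_\lambda$ be compact, and put $t_j=\im z_j$. On $J$ we have
$\re\nu_j\le Ct_j$ and $|\nu_j|\ge c$. For large $j$, formulas \eqref{amp} and
\eqref{asym} define amplitudes $a_j$ for $v_j$, and $a_j\to a$ in $L^1(J)$ by
dominated convergence. Since $r\del_rv_j=\nu_j(v_j-B_j)+e_j$,
$$
\norm{r\del_rv_j(r)}_{L^1(J)}\ge c\,r^{Ct_j}\norm{a_j}_{L^1(J)}-Cr^\delta .
$$
Apply Lemma \ref{energy}(a), keeping only the interval
$1/t_j\le|\log r|\le2/t_j$. This gives
$\liminf t_j\norm{u_j}_\calH^2\ge c\norm a_{L^1(J)}^2$.
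\end{proof}

\begin{proposition}\label{finite}
If $(u,f)$ is outgoing at a real point $\lambda$ and $a=0$, then $v\in\calH$ and
$\norm v_\calH\le CL$.
\end{proposition}

\begin{proof}
By \eqref{amp} and the case $s=1$ of Proposition \ref{radiation}, $B$ is integrable
on $W_\lambda$. Every point of $\Lambda_\lambda$ is an endpoint of $W_\lambda$ and a
simple zero of $\tau-\lambda$. So the continuous function $f_0$ must vanish on
$\Lambda_\lambda$. We may now use $s=5$. With $d=\dist(y,\Lambda_\lambda)$, we also
have $|B|\le CLd^{-2/3}$ and $|\nu|\asymp d^{1/2}$.

On $W_\lambda$, formula \eqref{asym} shows that $v-B=O(Lr^\delta)$ in $L^5$. Almost
everywhere off $W_\lambda$ we have $\nu>0$, and
$$
v-B=r^\nu\bigl(v(1,\cdot)-B\bigr)-\int_r^1(r/r')^\nu e(r')\,\frac{dr'}{r'} .
$$
Let $A=|v(1,\cdot)|+\int_0^1|e|\,dr/r$, so that $\norm A_5\le CL$. Minkowski's
inequality gives
$$
\int_0^1|v-B|^2\,\frac{dr}r\le\frac{(A+|B|)^2}{2\nu}\qquad\text{off }W_\lambda .
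$$

We check the three terms in Lemma \ref{energy}(b). The range $1\le r\le2$ is
harmless, and the term with $r\del_yv$ is bounded by Proposition \ref{radiation}.
Since $r\del_rv=\nu(v-B)+e$, the term with $r\del_rv$ is at most
$$
CL^2+C\int_Y|\nu|\,(A^2+|B|^2)\,dy\le CL^2\Bigl(1+\int_Yd^{-5/6}dy\Bigr).
$$
On $Y_-$ we have $B=0$, so the last term is at most
$$
CL^2+C\int_Y\frac{A^2}{|\nu|}\,dy\le CL^2+C\norm A_5^2\,\norm{d^{-1/2}}_{5/3}.
$$
Both bounds are $O(L^2)$.
\end{proof}

\section{Limiting absorption}

The preceding sections combine into the following compactness statement.

\begin{proposition}\label{limit}
Let $z_j\to\lambda\in\bbR\cap D_+$ with $\im z_j>0$, and let $\psi_j\to\psi$ in
$L^3$. Suppose that $u_j=R(z_j)S\psi_j$ is bounded in $L^3$. Then a subsequence
converges in $L^3$ to a solution of $(K-\lambda)u=S\psi$. If $\psi=0$ or $W_\lambda$
is empty, then $u\in\calH$ and
$$
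\norm u_\calH\le C\bigl(\norm u_{L^3}+\norm\psi_{L^3}\bigr).
$$
\end{proposition}

\begin{proof}
We have $(K_0-z_j)u_j=f_j$, where $f_j=S\psi_j-K_1u_j$. By Lemmas \ref{order} and
\ref{split}, $f_j$ is bounded in $C^{1/3}$, and a subsequence converges in
$C^{1/4}$. Since $u_j=(Q_0-1/z_j)f_j-Gu_j$, Propositions \ref{error} and
\ref{param} show that a further subsequence of $u_j$ converges in $L^3$. The limit
$(u,f)$ is outgoing, with $f=S\psi-K_1u\in\calH$.

By self-adjointness,
$$
(\im z_j)\norm{u_j}_\calH^2=\Bigl|\im\int\psi_j\bar u_j\Bigr| .
$$
If $\psi=0$, the right side tends to zero, and $a=0$ by Lemma \ref{flux}. If
$W_\lambda$ is empty, the condition $a=0$ is vacuous. In both cases Proposition
\ref{finite} applies to $v=u+f/\lambda$.
\end{proof}

We also need to know that the scattering set produces spectrum.

\begin{lemma}\label{weyl}
If $\lambda\notin\calT$ and $|\lambda|<m$, then $\lambda$ is in the spectrum of $K$.
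\end{lemma}

\begin{proof}
As before we take $\lambda>0$. Choose $0\ne\kappa\in C_c^\infty(W_\lambda)$. For
small $t>0$ let $u_t=\kappa(y)\chi(r)\,r^{\nu(y)+t}$, and put
$$
g_t=K_0u_t-\Phi(\nu+t,\beta)\,u_t .
$$
For $r\le2$ we have
$|u_t(p')-\kappa(y)r'^{\nu(y)+t}|\le C\rho^{1/2}r'^{-1/4}$. Freezing $y$ as in the
proof of \eqref{freeze} therefore gives $|g_t|+r|\nabla g_t|\le Cr^{1/4}$,
uniformly in $t$.

By Lemma \ref{energy}(b), $g_t$ is bounded in $\calH$. Since $\Phi(\nu+t,\beta)-\lambda$
is $O(t)$ together with its $y$-derivative, the same lemma shows that
$(\Phi(\nu+t,\beta)-\lambda)u_t$ has norm $O(t^{1/2})$. The function $K_1u_t$ is
bounded in $\calH$ by Lemma \ref{order}. Thus $(K-\lambda)u_t$ is bounded in
$\calH$. But Lemma \ref{energy}(a) gives $\norm{u_t}_\calH^2\ge c/t$.
\end{proof}

\begin{theorem}\label{edgethm}
Let $\Omega$ be a domain with edges.
\begin{enumerate}
\item The eigenvalues of $K$ outside $\calT$ have finite multiplicity, and can
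accumulate only at $\calT$.
\item If a compact interval $J$ contains no threshold and no eigenvalue, then
$$
\sup_{\lambda\in J,\ 0<|t|\le1}\norm{R(\lambda+it)S}_{L^3\to L^3}<\infty .
$$
\item The singular continuous spectrum is contained in $\calT$. It is empty if
$\alpha$ has countably many critical values.
\item The essential spectrum and the absolutely continuous spectrum are both
$[-m,m]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\lambda$ be an eigenvalue near $\lambda_0\notin\calT$, with eigenprojection
$P$. For $\psi\in L^3$, the functions $R(\lambda+it)S(-it\psi)$ converge in $\calH$
to $u=PS\psi$ as $t\downarrow0$. Proposition \ref{limit} gives
$\norm u_\calH\le C\norm u_{L^3}$, with $C$ independent of $\lambda$. Since $SL^3$ is
dense in $\calH$, this holds on the whole eigenspace. An infinite orthonormal
sequence of such eigenfunctions would tend weakly to zero in $\calH$, and hence
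strongly to zero in $L^3$. This contradicts the inequality.

(2) By complex conjugation we may take $t>0$. If the bound fails, there are
$z_j\to\lambda\in J$ and $\psi_j\to0$ in $L^3$ with
$\norm{R(z_j)S\psi_j}_{L^3}=1$. Proposition \ref{limit} then produces an
eigenfunction in $\calH$ with eigenvalue $\lambda$, contrary to assumption.

(3) By (2), $\langle R(z)S\psi,S\psi\rangle=\int(R(z)S\psi)\,\bar\psi$ is bounded as
$z$ approaches $J$. By Stone's formula, the spectrum is purely absolutely
continuous in the interior of $J$. Together with (1), this confines the singular
continuous spectrum to $\calT$. A continuous measure gives no mass to a countable
set.

(4) Thresholds and eigenvalues form a closed null set. So (3) and Lemma \ref{weyl}
show that $[-m,m]$ lies in the absolutely continuous spectrum. Suppose that
$|\lambda|>m$ and that $\lambda$ is not an eigenvalue. By Proposition \ref{limit},
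every limit point $u$ of $R(\lambda+it)S\psi$ lies in $\calH$. Then
$\langle u,S\psi\rangle=\langle u,(K-\lambda)u\rangle$ is real, so the spectral
density vanishes at $\lambda$. Outside $[-m,m]$ only the eigenvalues in (1) remain.
\end{proof}

\section{Meromorphic continuation for polyhedra}\label{polysec}

Now let $\Omega$ be a Lipschitz polyhedron. The angles are constant along the edges,
so the indicial roots are holomorphic in $z$ away from
$$
\calT_0=\{0\}\cup\{\pm m(\alpha):\alpha\text{ a dihedral angle of }\Omega\}.
$$
We continue the resolvent for wedges, then for cones, and then for $\Omega$. Write
$\bbC_+$ for the open upper half-plane.

Near each of its points, $\Sigma$ coincides with a polyhedral cone $\calC$ that is a
Lipschitz graph. The operator $K_\calC$ is bounded on the homogeneous space
$\calH(\calC)=\dot H^{1/2}(\calC)\subset L^4(\calC)$, and it is self-adjoint for an
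equivalent inner product \cite{P19,LP}. Denote its resolvent by $R_\calC(z)$. Place
the apex at the origin, and let $\calC_0=\calC\cap\{1\le|p|<2\}$. We use the norms
\begin{align*}
\norm u_{\calY_a}&=\sup_{j\in\mathbb Z}2^{ja}\norm{u(2^j\cdot)}_{L^3(\calC_0)},\\
\norm f_{\calX_a}&=\sup_{j\in\mathbb Z}2^{ja}
\norm{f(2^j\cdot)}_{C^{1/4}(\calC\cap\{1/2\le|p|\le4\})}.
\end{align*}
Note that $\calH(\calC)\subset\calY_{1/2}$. These definitions apply in particular to
a wedge $\calW$ whose edge passes through the origin. We count a plane as a wedge.
On $\calW$ let $R^\calW(z)=-1/z+q$, where $q$ acts on $u_\pm$ by the invariant
kernel with symbol $h$.

\begin{lemma}\label{wedge}
Each real $\lambda\notin\calT_0$ is the center of a disc $D$ such that
$R^\calW(z):\calX_a\to\calY_a$ is holomorphic on $\bbC_+\cup D$, for
$\frac14\le a\le\frac34$. Its norm is $O(1/|z|)$ at infinity.
\end{lemma}

\begin{proof}
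Near a point of $\bbC_+$, the symbol $h$ is a holomorphic function of $z$ with
values in $\calO$, for some $\delta_0$. Its norm is $O(|z|^{-2})$ at infinity. The
same holds near $\lambda$ unless $\Phi=\lambda$ has an imaginary root. In that case
the root $\nu$ is nonzero and holomorphic in $z$, and so are $\gamma$ and $h^0$ in
Proposition \ref{model}. Choose $D$ so that $\re\nu>-\eps$ on it.

Suppose that $f$ is supported in $\frac12\le|p|\le4$ and has $C^{1/4}$ norm one.
Write $f=f_0(y)\chi(r)+\tilde f$, where $\tilde f=O(r^{1/4})$. The integral for
$q\tilde f$ converges on $D$. For the first term, integration by parts in $r'$ as in
\eqref{trace} gives an integral that converges on $D$. This defines the
continuation, and shows that
$$
|qf(p)|\le Cr^{-\eps}(1+|p|)^{-1+2\eps}.
$$
Hence $\norm{qf(2^i\cdot)}_{L^3(\calW_0)}\le C\min(2^{-i\eps},2^{-i(1-\eps)})$. A
dyadic decomposition and dilation invariance give the result for
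$\eps<a<1-\eps$.
\end{proof}

Let $\calX=\calX_{1/4}\cap\calX_{3/4}\cap\calH(\calC)$.

\begin{proposition}\label{cone}
For all but countably many real $\lambda$, the operator
$R_\calC(z):\calX\to L^3_{\rm loc}(\calC)$ continues holomorphically from $\bbC_+$
to a disc about $\lambda$.
\end{proposition}

\begin{proof}
Choose finitely many smooth functions $\chi_e$ on $\bbR^3\setminus\{0\}$, homogeneous
of degree zero, with sum $1$ on $\calC$. We arrange that each is supported in an open
cone where $\calC$ coincides with a wedge $\calW_e$. Let $u=R_\calC(z)f$, with
$z\in\bbC_+$ and $f\in\calX$. On $\calW_e$,
$$
(K_{\calW_e}-z)\chi_eu=\chi_ef+T_eu ,
$$
where $T_e$ has the kernel of $K_\calC$ multiplied by $\chi_e(p')-\chi_e(p)$.

If $g$ is supported in $\calC_0$, the proof of Lemma \ref{order} bounds the
$C^{1/3}$ norm of $T_eg(2^i\cdot)$ on a unit shell by
$C\min(1,4^{-i})\norm g_{L^3}$. So $T_e:\calY_a\to\calX_a$ is bounded for $0<a<2$,
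and its restriction to $L^3(\calC_0)$ is compact into $\calX_{1/2}$.

We may apply $R^{\calW_e}(z)$ to both sides and use \eqref{qid}. Fubini's theorem is
justified by \eqref{qdecay} and Lemma \ref{energy}(c), rescaled to each shell. Let
$1_e$ be the indicator of the support of $\chi_e$. Summing over $e$ gives
\begin{equation}\label{coneeq}
(I+A_z)u=Q_zf,\qquad A_z=-\sum1_eR^{\calW_e}(z)T_e,\quad
Q_z=\sum1_eR^{\calW_e}(z)\chi_e .
\end{equation}
Fix a disc $D$ as in Lemma \ref{wedge}, valid for all the wedges. Then $A_z$ and
$Q_z$ are holomorphic on $\bbC_+\cup D$.

Identify $u$ with the bounded sequence $u_j=2^{j/2}u(2^j\cdot)\in L^3(\calC_0)$. The
operator $A_z$ commutes with dilation, so it is convolution with a sequence of
compact operators $A_j(z)$. Its boundedness on $\calY_{1/4}$ and $\calY_{3/4}$ gives
$\norm{A_j(z)}\le C2^{-|j|/4}$. The sequence representing $Q_zf$ obeys the same
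bound. Therefore
$$
\hat A(\zeta,z)=\sum A_j(z)\zeta^j,\qquad \hat Q(\zeta,z)f=\sum(Q_zf)_j\,\zeta^j
$$
are holomorphic for $2^{-1/4}<|\zeta|<2^{1/4}$ and $z\in\bbC_+\cup D$.

Let $Z$ be the set of $(\zeta,z)$ where $I+\hat A$ is not invertible. Since $\hat A$
is compact, $Z$ is locally the zero set of a holomorphic function. For each fixed
$\zeta$, we have $\hat A\to0$ as $z\to\infty$. By the analytic Fredholm theorem,
\begin{equation}\label{slice}
\{z:(\zeta,z)\in Z\}\text{ is discrete in }\bbC_+\cup D .
\end{equation}
If $z\in\bbC_+$ and $Z$ does not meet $\bbT\times\{z\}$, where $\bbT$ is the unit
circle, then \eqref{coneeq} gives
\begin{equation}\label{contour}
u_j=\frac1{2\pi i}\oint_\bbT\zeta^{-j-1}\bigl(I+\hat A(\zeta,z)\bigr)^{-1}
\hat Q(\zeta,z)f\,d\zeta .
\end{equation}

Let $\lambda_1\in D$ be real, with $(1,\lambda_1)\notin Z$. This excludes only a
discrete set. By the analytic Fredholm theorem in $\zeta$, the set $Z$ meets
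$\bbT\times\{\lambda_1\}$ in finitely many points. Near each of them, $Z$ is the zero
set of a Weierstrass polynomial in $\zeta$ without repeated factors, and the
discriminant of this polynomial has isolated zeros. Hence, for every
$\lambda\ne\lambda_1$ close to $\lambda_1$, the part of $Z$ near
$\bbT\times\{\lambda\}$ consists of finitely many disjoint holomorphic graphs
$\zeta=\zeta_k(z)$, with $\zeta_k(\lambda)\in\bbT$. This property therefore holds
for all but countably many real $\lambda\in D$. Fix such a $\lambda$.

Choose disjoint closed discs of small radius $\eta$ about the points
$\zeta_k(\lambda)$. Then choose a disc $D'$ about $\lambda$ on which
$|\zeta_k(z)-\zeta_k(\lambda)|<\eta/2$, and over which $Z$ has no other points
within $\eta$ of $\bbT$. By \eqref{slice}, no $\zeta_k$ is constant. The open
mapping theorem gives a point $z_1\in D'\cap\bbC_+$ with $|\zeta_k(z_1)|\ne1$ for
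every $k$. In each of the small discs, replace the arc of $\bbT$ by an arc of the
boundary of the disc, chosen so that the deformation does not cross $\zeta_k(z_1)$.

With this contour, \eqref{contour} is holomorphic on $D'$ and satisfies
$\norm{u_j}\le C(1-\eta)^{-|j|}\norm f_\calX$. The $L^3$ norm of $u$ on the shell
$2^j\calC_0$ is $2^{j/6}\norm{u_j}$. So $u\in L^3_{\rm loc}(\calC)$ if $\eta$ is small.
The function so defined equals $R_\calC(z)f$ for $z$ near $z_1$, and hence on all of
$D'\cap\bbC_+$. Countably many discs $D$ cover $\bbR\setminus\calT_0$, and the proof
is complete.
\end{proof}

One more application of the gluing argument gives the result for $\Omega$.

\begin{theorem}\label{polythm}
Let $\Omega$ be a Lipschitz polyhedron. There is a closed countable set
$\calT\subset\bbR$ such that $R(z)S$, as an operator on $L^3(\Sigma)$, continues
meromorphically from $\bbC_+$ to a neighborhood of $\bbR\setminus\calT$, with poles
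of finite rank. Consequently $K$ has no singular continuous spectrum. Its
eigenvalues outside $\calT$ have finite multiplicity and can accumulate only at
$\calT$. Away from $\calT$ and the eigenvalues, the spectral measure of $S\psi$ has
a real analytic density, for every $\psi\in L^3(\Sigma)$.
\end{theorem}

\begin{proof}
Cover $\Sigma$ by finitely many balls in which it coincides with cones $\calC_v$.
Let $\chi_v$ be a subordinate smooth partition of unity, and let $1_v$ be the
indicator of the support of $\chi_v$. Let $\calT$ be the set of $\lambda$ at which
the continuation in Proposition \ref{cone} fails for one of these cones. It is
closed and countable.

The operator $T_v=K_{\calC_v}\chi_v-\chi_vK$ has the kernel of $K$ multiplied by
$\chi_v(p')-\chi_v(p)$. This has order $-1$. At infinity on $\calC_v$ it is
$O(|p|^{-2})$, with gradient $O(|p|^{-3})$. By Lemma \ref{order}, $T_v$ and
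$\chi_vS$ are compact from $L^3(\Sigma)$ to the space $\calX$ of the cone. For
$z\in\bbC_+$, the function $u=R(z)S\psi$ satisfies
$(K_{\calC_v}-z)\chi_vu=\chi_vS\psi+T_vu$. Hence
$$
\Bigl(I-\sum1_vR_{\calC_v}(z)T_v\Bigr)R(z)S=\sum1_vR_{\calC_v}(z)\chi_vS .
$$
For $\lambda\notin\calT$, both sums are compact operators on $L^3(\Sigma)$ that are
holomorphic on the union of $\bbC_+$ and a disc about $\lambda$. The first tends to
zero as $z\to\infty$. The analytic Fredholm theorem gives the meromorphic
continuation.

Off $\calT$ and the real poles, Stone's formula shows that the spectral measure of
$S\psi$ has a real analytic density. Such vectors are dense in $\calH$, so the
singular spectrum lies in a countable set. Finally, if $P$ is the eigenprojection at
$\lambda\notin\calT$, then $PS$ is the strong limit of $-itR(\lambda+it)S$ as
$t\downarrow0$. So the real poles are exactly the eigenvalues, and the
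eigenprojections have finite rank.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \textit{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975),
151--218.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, and X. Claeys, \textit{Radiation
condition for a non-smooth interface between a dielectric and a metamaterial}, Math.
Models Methods Appl. Sci. \textbf{23} (2013), 1629--1662.

\bibitem{BCR} A.-S. Bonnet-Ben Dhia, L. Chesnel, and M. Rihani, \textit{Maxwell's
equations with hypersingularities at a conical plasmonic tip}, J. Math. Pures Appl.
\textbf{161} (2022), 70--110.

\bibitem{Bo} D. Borthwick, \textit{Scattering theory for conformally compact metrics
with variable curvature at infinity}, J. Funct. Anal. \textbf{184} (2001), 313--376;
arXiv:math/0010273.

\bibitem{Ca} T. Carleman, \textit{\"Uber das Neumann--Poincar\'esche Problem f\"ur
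ein Gebiet mit Ecken}, Almqvist \& Wiksells, Uppsala, 1916.

\bibitem{Ge} C. G\'erard, \textit{Resonance theory for periodic Schr\"odinger
operators}, Bull. Soc. Math. France \textbf{118} (1990), 27--54.

\bibitem{Gr} P. Grisvard, \textit{Elliptic problems in nonsmooth domains}, Pitman,
1985.

\bibitem{HP13} J. Helsing and K.-M. Perfekt, \textit{On the polarizability and
capacitance of the cube}, Appl. Comput. Harmon. Anal. \textbf{34} (2013), 445--468.

\bibitem{HP18} J. Helsing and K.-M. Perfekt, \textit{The spectra of harmonic layer
potential operators on domains with rotationally symmetric conical points}, J. Math.
Pures Appl. \textbf{118} (2018), 235--287.

\bibitem{Iw} H. Iwaniec, \textit{Spectral methods of automorphic forms}, 2nd ed.,
Amer. Math. Soc., 2002.

\bibitem{KLY} H. Kang, M. Lim, and S. Yu, \textit{Spectral resolution of the
Neumann--Poincar\'e operator on intersecting disks and analysis of plasmon
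resonance}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 83--115.

\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro, \textit{Poincar\'e's
variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185}
(2007), 143--184.

\bibitem{LP} M. de Le\'on-Contreras and K.-M. Perfekt, \textit{The quasi-static
plasmonic problem for polyhedra}, Math. Ann. \textbf{387} (2023), 1533--1577.

\bibitem{LPS} W. Li, K.-M. Perfekt, and S. P. Shipman, \textit{Infinitely many
embedded eigenvalues for the Neumann--Poincar\'e operator in 3D}, SIAM J. Math.
Anal. \textbf{54} (2022), 343--362.

\bibitem{MM} R. Mazzeo and R. B. Melrose, \textit{Meromorphic extension of the
resolvent on complete spaces with asymptotically constant negative curvature}, J.
Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{P19} K.-M. Perfekt, \textit{The transmission problem on a three-dimensional
wedge}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1745--1780.

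\bibitem{P21} K.-M. Perfekt, \textit{Plasmonic eigenvalue problem for corners:
limiting absorption principle and absolute continuity in the essential spectrum}, J.
Math. Pures Appl. \textbf{145} (2021), 130--162.

\bibitem{PP14} K.-M. Perfekt and M. Putinar, \textit{Spectral bounds for the
Neumann--Poincar\'e operator on planar domains with corners}, J. Anal. Math.
\textbf{124} (2014), 39--57.

\bibitem{PP17} K.-M. Perfekt and M. Putinar, \textit{The essential spectrum of the
Neumann--Poincar\'e operator on a domain with corners}, Arch. Ration. Mech. Anal.
\textbf{223} (2017), 1019--1033.

\end{thebibliography}

\end{document}
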